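\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\dcl{\mathrm{dcl}}
\def\acl{\mathrm{acl}}
\def\bdd{\mathrm{bdd}}
\def\cb{\mathrm{Cb}}
\def\tp{\mathrm{tp}}
\def\lstp{\mathrm{Lstp}}
\def\stab{\mathrm{stab}}
\def\MM{\mathcal M}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}

\begin{document}
\title{Cosets, uniformity and the canonical base property}
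\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove a form of the \emph{Socle Lemma} for hyperdefinable groups in a simple theory which assumes no rigidity, and which strengthens the theorem of Palac\'\i n and Wagner even for rigid groups. We also show that a group has the canonical base property exactly when the Socle Lemma holds in all its powers.
\end{abstract}
\maketitle

\section{Introduction}

Hrushovski's \emph{Socle Lemma} (\cite[Proposition 4.3]{Hr96} and \cite[Proposition 3.6.2]{Hr01}; see \cite[Theorem 2.12]{BBP} for type-definable groups) concerns a commutative group of finite rank whose socle is \emph{rigid}, meaning that up to commensurability its subgroups do not move in families. It places every type with finite stabilizer inside a coset of the socle. Such a type is therefore almost internal to the types of rank $1$.

Pillay and Ziegler \cite{PZ} reached the same conclusion from what is now called the \emph{canonical base property} (CBP). The consequences of the CBP for groups were developed by Kowalski and Pillay \cite{KP} and by Chatzidakis \cite{Ch}. Hrushovski, Palac\'\i n and Pillay \cite{HPP} showed that the CBP can fail, and that a strong form of it holds if all Galois groups are rigid; Palac\'\i n and Pillay \cite{PP} proved the converse of the latter result. Both papers work in stable theories.

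In an arbitrary simple theory, and with no restriction on the rank, the best result known to us is due to Palac\'\i n and Wagner \cite[Theorem 4.3]{PW}. Let $\Sigma$ be an invariant family of partial types, $G$ a rigid $\Sigma$-analysable group, and $g\in G$. They prove that $g$ is generic in a coset of its stabilizer over $\ell_1^\Sigma(g/A)$, the part of $\bdd(A,g)$ which is almost $\Sigma$-internal over $A$. They observe that rigidity is not needed if the analysis has two steps, and they ask how the approach through rigidity compares with the one through the CBP.

Our main result, Theorem \ref{main}, assumes no rigidity. To any group with a normal series we attach an explicit invariant class $\MM$, and we show that every type independent from $\MM$ is generic in a coset. Call the group \emph{$\Sigma$-uniform} if $\MM$ is almost $\Sigma$-internal over $\emptyset$. For such groups we improve \cite[Theorem 4.3]{PW} in two ways.
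\begin{itemize}
\item The hypothesis is weaker. Each of rigidity, analysability in two steps and the CBP implies uniformity (Proposition \ref{three}). There is a uniform group with none of these properties, and without uniformity the conclusion can fail (Example \ref{ring}).
\item The conclusion is stronger. It suffices to add to $A$ those elements of $\bdd(A,g)$ which are almost $\Sigma$-internal over $\emptyset$, rather than over $A$, and the conclusion persists over every larger boundedly closed subset of $\bdd(A,g)$ (Theorem \ref{uniform}).
\end{itemize}

We also compare the two approaches. A group has the CBP if and only if, in each of its finite powers, every type is almost $\Sigma$-internal modulo its stabilizer (Theorem \ref{cbp}); the implication from right to left is the new one. Consequently, in any simple theory, a $\Sigma$-analysable group whose powers are rigid has the CBP (Corollary \ref{rigidcbp}). This applies to the maximal divisible subgroup of any semiabelian variety over a separably closed field of finite degree of imperfection.

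The idea of applying Fact \ref{levels}(2) along a normal series is taken from \cite[Proposition 3.13]{PW}. Translating by a generic element and passing to powers are devices from Hrushovski and Pillay's work on one-based groups \cite{HP}, which were adapted to the CBP in \cite{KP}.

We work with hyperimaginaries in a monster model of a simple theory, and refer to \cite{Wa} for forking, canonical bases and generic types. By $\cb(a/A)$ we mean the canonical base of $\lstp(a/A)$. Juxtaposition of group elements always denotes their product.

\section{Levels and stabilizers}

Fix an $\emptyset$-invariant family $\Sigma$ of partial types. We say that $a$ is \emph{almost $\Sigma$-internal over $A$} if $a\in\bdd(F,y)$ for some $F\supseteq A$ with $F\ind_A a$ and some tuple $y$ of realizations of types in $\Sigma$ based on $F$. This property is preserved under forming tuples, taking bounded closures over $A$ and enlarging $A$. It also passes from $A$ to any $A_0\subseteq A$ with $a\ind_{A_0}A$.

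\begin{definition}
The \emph{first level} $\ell_1^\Sigma(a/A)$ consists of the elements of $\bdd(A,a)$ which are almost $\Sigma$-internal over $A$. We write $\Sigma^*$ for the class of all hyperimaginaries which are almost $\Sigma$-internal over $\emptyset$.
\end{definition}

Thus $\Sigma^*$ is invariant and boundedly closed, and $\ell_1^\Sigma(a/\emptyset)=\bdd(a)\cap\Sigma^*$. Independence from a class means independence from all its small subsets.

\begin{fact}\label{levels}\cite[Lemmas 2.5 and 3.11]{PW}
\begin{enumerate}
\item If $X$ is $\emptyset$-invariant and $B=\bdd(a)\cap\dcl(X)$, then $a\ind_B X$.
\item Suppose $a\ind_A b$, and let $c$ be almost $\Sigma$-internal over $A,b$. Then $a$ is independent from $b,c$ over $\ell_1^\Sigma(a/A)$.
\end{enumerate}
\end{fact}

If $A$ is boundedly closed, an \emph{independent copy} of $a$ over $A$ is some $a'\equiv_A a$ with $a'\ind_A a$. We use the independence theorem in the following form.

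\begin{remark}\label{amalg}
If $a'$ is an independent copy of $a$ over $A$ and $F\ind_A a$, there is $F'\ind_A a,a'$ with $(F',a)\equiv_A(F',a')\equiv_A(F,a)$.
\end{remark}

For the rest of the paper $G$ is an $\emptyset$-hyperdefinable group. A coset of a $\bdd(A)$-hyperdefinable subgroup is identified with its canonical parameter over $\bdd(A)$. Recall that the generic types of such a coset do not fork over that parameter, and that an element generic over $B$ stays generic, in the translated coset, after translation by an element of $\bdd(B)$.

Let $C$ be boundedly closed and $S$ a $C$-hyperdefinable subgroup. A \emph{principal generic} of $S$ over $C$ is a generic which lies in $S^0_C$, the least $C$-hyperdefinable subgroup of bounded index. An $\emptyset$-hyperdefinable group is \emph{rigid} if each hyperdefinable subgroup $S$ is commensurable with a $\bdd(\emptyset)$-hyperdefinable subgroup $K$. In that case a principal generic $s$ of $S$ over $C$ is generic in $K$ over $C$, so $s\ind C$.

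For $g\in G$ let $S(g/A)$ be the set of all $k\in G$ for which there is $x\ind_A k$ such that $x$ and $kx$ both realize $\lstp(g/A)$.

\begin{fact}\label{stab}\cite[Lemma 4.5.2 and Corollary 4.5.3]{Wa}
The set $\stab(g/A)=S(g/A)\cdot S(g/A)$ is a $\bdd(A)$-hyperdefinable subgroup containing $S(g/A)$, and its generic elements over $A$ lie in $S(g/A)$.
\end{fact}

\begin{lemma}\label{generic}
If $H=\stab(g/A)$, then $g$ is generic in $Hg$ over $A,Hg$.
\end{lemma}
\begin{proof}
Let $k$ be generic in $H$, and let $x$ witness $k\in S(g/A)$. Then $k$ is generic over $A,x$, so $kx$ is generic in $Hx=Hkx$ over $A,x$, and hence over $A,Hkx$. Now map $kx$ to $g$ by an automorphism fixing $\bdd(A)$.
\end{proof}

\begin{definition}
For boundedly closed $C$, the type $\tp(g/C)$ is \emph{affine} if $\stab(g/C)\,g$ is $C$-hyperdefinable.
\end{definition}

By Lemma \ref{generic}, an affine type is generic in this coset.

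\begin{lemma}\label{affine}
Let $g'$ be an independent copy of $g$ over $C$, and $h=g'g^{-1}$. Then $\tp(g/C)$ is affine if and only if $h\ind_C g$. In this case $h$ is a principal generic of $\stab(g/C)$ over $C$. Moreover, every principal generic over $C$ of a $C$-hyperdefinable subgroup arises in this way.
\end{lemma}
\begin{proof}
Put $H=\stab(g/C)$. If $h\ind_C g$, then $h\in S(g/C)$, so $Hg=Hg'$ lies in $\bdd(C,g)\cap\bdd(C,g')=C$.

Conversely, if $Hg$ is $C$-hyperdefinable, then $g'$ is generic in it over $C,g$. So $h$ is generic in $H$ over $C,g$, and $h\ind_C g$. As $Hg$ splits into boundedly many cosets of $H_C^0$, the coset $H_C^0g$ lies in $C$ and contains $g'$. Thus $h\in H^0_C$.

Finally, let $s$ be a principal generic of $S$, and $y$ any generic of $S$. If $y'$ is an independent copy of $y$ over $C$, then $y'y^{-1}$ is generic in $S$ over $C,y$ and lies in $S(y/C)$. So $\stab(y/C)$ has bounded index in $S$, and $s$ is generic in it. By Fact \ref{stab} there is $x\ind_C s$ with $x\equiv_C sx$ and $x\in S$. As $sx$ is generic in $S$ over $C,x$, it is an independent copy of $x$.
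\end{proof}

\section{The canonical base property}

Following \cite[Definition 2.9]{BMW}, we localize the CBP to $G$.

\begin{definition}
The group $G$ \emph{has the CBP}, or is \emph{$1$-tight}, with respect to $\Sigma$, if $\cb(g/A)$ is almost $\Sigma$-internal over $g$ for all $n<\omega$, $g\in G^n$ and $A$.
\end{definition}

If the theory has the CBP in the sense of \cite[Definition 2.2]{PW}, then, after naming the constants allowed there, every $\Sigma$-analysable group has it.

\begin{remark}\label{sections}
If $G$ has the CBP, so does any product, possibly infinite, of $\emptyset$-hyperdefinable sections of $G$. Indeed, by finite character the condition extends to infinite tuples $\bar g$ from $G$. If $a\in\dcl(\bar g)$, we may choose $\bar g\ind_a A$. Then $\cb(a/A)\in\bdd(\cb(\bar g/A))$ is almost $\Sigma$-internal over $\bar g$, and hence over $a$.
\end{remark}

\begin{lemma}\label{translate}
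Suppose $G$ has the CBP, and $g'$ is an independent copy of $g\in G$ over $A$. Then $\cb(g'g^{-1}/A,g)$ and $\cb(g^{-1}g'/A,g)$ are in $\Sigma^*$.
\end{lemma}
\begin{proof}
By symmetry it suffices to treat $d=\cb(h/A,g)$, where $h=g'g^{-1}$. Remark \ref{amalg} gives $u\in G$, generic over $A,g,g'$, such that $g$ and $g'$ have the same type over $\bdd(A,u)$. Put $b=\cb(gu/A,u)=\cb(g'u/A,u)$. Since $g'u\ind_{A,u}g$, we have $g'u\ind_b A,u,g$. As $h=(g'u)(gu)^{-1}$, this yields
$$h\ind_{b,\,gu}A,u,g.$$
Moreover $h\ind_{A,g}u$, so $d\in\bdd(b,gu)$. By the CBP, $d$ is almost $\Sigma$-internal over $gu$. But $gu$ is generic over $A,g$, so $gu\ind d$ and $d\in\Sigma^*$.
\end{proof}

It is known that under the CBP the coset $\stab(g/A)\,g$ is almost $\Sigma$-internal over $A$; see \cite{PZ,Ch} and \cite[Fact 4.1]{PW}. This has been used to refute the CBP by exhibiting a suitable type in a power of a group, as in \cite{BJ}. We now show that such a type exists whenever the CBP fails for $G$. No analysability is needed.

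\begin{theorem}\label{cbp}
The following are equivalent, where $n$ ranges over $\omega$, $g$ over $G^n$, and $A$ over all parameter sets.
\begin{enumerate}
\item $G$ has the CBP.
\item $\stab(g/A)\,g\in\bdd(A,\Sigma^*)$ for all $n,g,A$.
\item $\stab(g/\emptyset)\,g\in\Sigma^*$ for all $n,g$.
\item $\cb(g/A)\in\bdd(g,\Sigma^*)$ for all $n,g,A$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications $(2)\Rightarrow(3)$ and $(4)\Rightarrow(1)$ are clear. For the other two we replace $G$ by $G^n$, so that $g\in G$, and assume $A=\bdd(A)$.

$(1)\Rightarrow(2)$. Let $g'$ be an independent copy of $g$ over $A$. Put $h=g^{-1}g'$, $d=\cb(h/A,g)$ and $D=\bdd(A,d)\subseteq\bdd(A,g)$. Then $d\in\Sigma^*$ by Lemma \ref{translate}, and $h\ind_D g$. Let $g''$ be an independent copy of $g$ over $D$. By Remark \ref{amalg} there is $h^*\ind_D g,g''$ with
$$(h^*,g)\equiv_D(h^*,g'')\equiv_D(h,g).$$
Put $x=gh^*$ and $k=g''g^{-1}$. Both $x$ and $kx=g''h^*$ realize $\tp(g/A)$. Moreover $x\ind_A g$ and $x\ind_{A,g}g''$, so $x\ind_A k$. Hence $k\in S(g/A)$, and $\stab(g/A)\,g=\stab(g/A)\,g''$ lies in $\bdd(D,g)\cap\bdd(D,g'')=D$.

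$(3)\Rightarrow(4)$. Put $b=\cb(g/A)$. Let $I=(g_j:j<\omega)$ be a Morley sequence in $\tp(g/A)$ with $g_0=g$, and $E=\ell_1^\Sigma(I/\emptyset)$. We shall prove that $b\in\bdd(g,E)$.

\begin{claim}
There is $I'=(g'_j:j<\omega)$ with $I'\equiv I$ and $I'\ind_E I$, such that $a=(g'_jg_j^{-1}:j<\omega)$ satisfies $a\ind I$ and $a\ind I'$.
\end{claim}
\begin{proof}[Proof of Claim]
Independence from a realization of a fixed complete type is a type-definable condition. So by compactness it suffices to meet the requirements with $a_{<m}$ in place of $a$, for each $m<\omega$. Let $H=\stab(I_{<m}/\emptyset)\le G^m$ and $e=HI_{<m}$. Then $e\in E$ by (3). Take an independent copy $I'$ of $I$ over $\bdd(e)$. Since $e\in E\subseteq\bdd(I)$, we have $I'\ind_E I$. By Lemma \ref{generic}, $I'_{<m}$ is generic in the coset $e$ over $I$, and $I_{<m}$ is generic in it over $I'$. So $a_{<m}$ is generic in $H$ both over $I$ and over $I'$. As $H$ is hyperdefinable over $\bdd(\emptyset)$, the claim follows.
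\end{proof}

Choose $b'$ with $(I',b')\equiv(I,b)$, and write $I_{\rm ev}$ and $I_{\rm odd}$ for the subsequences of even and odd index. Both are Morley sequences, so $b$ is bounded over each of them, and therefore
$$b\in\bdd(a,I'_{\rm ev})\cap\bdd(a,I'_{\rm odd}).$$
Now $I'_{\rm ev}\ind_{b'}I'_{\rm odd}$ and $a\ind I',b'$, whence $I'_{\rm ev}\ind_{a,b'}I'_{\rm odd}$. Thus $b\in\bdd(a,b')$, and by symmetry $\bdd(a,b)=\bdd(a,b')$.

Since $g\ind_b a$, it follows that $b$ is interbounded with $\cb(g/a,b')$. On the other hand $g'_0\ind_{b'}a$ and $g=a_0^{-1}g'_0$, so $g\ind_{a_0,b'}a$. Hence
$$b\in\bdd(a_0,b')\subseteq\bdd(g,I').$$
Finally $b,g\in\bdd(I)$ and $I\ind_E I'$, so $b\in\bdd(g,E)$.
\end{proof}

\section{The Socle Lemma}

Here is the statement we are going to improve.

\begin{fact}\label{PW}\cite[Theorem 4.3]{PW}
If $G$ is rigid and $\Sigma$-analysable, then $\tp(g/\ell_1^\Sigma(g/A))$ is affine for all $g\in G$ and all $A$.
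\end{fact}

Remarks 4.6 and 4.7 of \cite{PW} add that the same holds if $G$ is analysable in two steps, or under certain boundedness and rigidity conditions on the stabilizers of $g$ modulo the terms of a normal series. None of these results will be used in our proofs.

A \emph{series} for $G$ is a descending sequence $(G_i:i\le\alpha)$ of $\emptyset$-hyperdefinable normal subgroups, continuous at limits, with $G_0=G$ and $G_\alpha=\{1\}$. Its \emph{layers} are the quotients $G_i/G_{i+1}$, and $\Lambda$ denotes the family of layers. It is a \emph{$\Sigma$-series} if all layers are contained in $\Sigma^*$; in that case almost $\Lambda$-internality implies almost $\Sigma$-internality. Every $\Sigma$-analysable group has a $\Sigma$-series (\cite[Corollary 4.6.5]{Wa}; see also the proof of \cite[Theorem 4.3]{PW}). This is all we use about analysability.

\begin{definition}
Fix a series. For boundedly closed $C$, let $\MM(C)$ be the union of the layers and of the sets
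$$\ell_1^\Lambda(s/c),\qquad c=\cb(s/C),$$
where $s$ runs over the principal generics over $C$ of the $C$-hyperdefinable subgroups of $G_1$. Let $\MM$ be the union of all the $\MM(C)$.
\end{definition}

In a stable theory $c$ is the canonical parameter of the connected component of the subgroup. So $\MM$ records the layers, the parameters of the connected subgroups of $G_1$, and those parts of their generic elements which are almost internal to the layers.

\begin{theorem}\label{main}
Let $G$ be any $\emptyset$-hyperdefinable group with a series, $g\in G$, and $C$ boundedly closed. If $g\ind_C\MM(C)$, then $\tp(g/C)$ is affine.
\end{theorem}
\begin{proof}
Let $g'$ be an independent copy of $g$ over $C$, and $h=g'g^{-1}$. We show by induction on $i\le\alpha$ that
$$hG_i\ind_C g.$$
For $i=\alpha$ this gives the theorem, by Lemma \ref{affine}.

The coset $gG_1$ belongs to a layer, so it is independent from $g$ over $C$, and hence lies in $C$. Thus $h\in G_1$, which settles the cases $i\le1$. At a limit $\lambda$ the coset $hG_\lambda$ is definable over $(hG_i:i<\lambda)$, and we conclude by finite character. So assume $hG_i\ind_C g$, where $1\le i<\alpha$.

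We first replace $h$ by a generic element of its coset modulo $G_i$. Take $n$ generic in $G_i$ over $C,g,g'$, and then $n'$ with $(g',n')\equiv_C(g,n)$ and $n'\ind_{C,g'}g,n$. Then $x'=n'g'$ is an independent copy of $x=ng$ over $C$. Put
$$s=x'x^{-1}=n'hn^{-1}.$$
As $n'$ is generic in $G_i$ over $C,g,g',n$, the element $s$ is generic in the coset $hG_i$ over the same parameters. So $s\ind_{C,hG_i}g,n$. The inductive hypothesis and $n\ind_C g,g'$ give $hG_i\ind_C g,n$. By transitivity,
\begin{equation}\label{eq}
s\ind_C g,n.
\end{equation}
In particular $s\ind_C x$, so $s$ is a principal generic of $\stab(x/C)$ over $C$ by Lemma \ref{affine}. This stabilizer is contained in $G_1$, since $xG_1=gG_1\in C$.

Now put
$$c=\cb(s/C),\qquad q=\ell_1^\Lambda(s/c),\qquad m=hs^{-1}G_{i+1}\in G_i/G_{i+1}.$$
Both $q$ and $m$ come from $\MM(C)$, so $g\ind_C q,m$. By (\ref{eq}) we have $s\ind_c C,g$, and $m$ is $\Lambda$-internal. Fact \ref{levels}(2), applied to $s$ and the family $\Lambda$, yields
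$$s\ind_q C,g,m.$$
Hence $g\ind_{C,q,m}s$, and $g\ind_C s,m$ by transitivity. As $hG_{i+1}\in\dcl(s,m)$, this completes the induction.
\end{proof}

\begin{corollary}\label{exists}
For all $g\in G$ and all $A$, the type $\tp(g/C)$ is affine whenever $C$ is boundedly closed and
$$A\cup\big(\bdd(A,g)\cap\dcl(\MM)\big)\subseteq C\subseteq\bdd(A,g).$$
\end{corollary}
\begin{proof}
The class $\MM$ is $\emptyset$-invariant, so $g\ind_C\MM$ by Fact \ref{levels}(1) applied to the tuple $(A,g)$.
\end{proof}

\begin{definition}
The group $G$ is \emph{$\Sigma$-uniform} if it has a series with $\MM\subseteq\Sigma^*$.
\end{definition}

For a $\Sigma$-series, $\ell_1^\Lambda(s/c)$ is always almost $\Sigma$-internal over $c$; uniformity asks that the parameter $c$ can be dropped. The name is suggested by the uniform relative internality of \cite{JJP}.

\begin{theorem}\label{uniform}
Suppose $G$ is $\Sigma$-uniform and $g\in G$. Then $\stab(g/C)\,g$ is $C$-hyperdefinable for every boundedly closed $C$ with
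$$A\cup\ell_1^\Sigma(A,g/\emptyset)\subseteq C\subseteq\bdd(A,g).$$
In particular this holds for $C=\ell_1^\Sigma(g/A)$.
\end{theorem}
\begin{proof}
This follows from Corollary \ref{exists}, as $\dcl(\MM)\subseteq\Sigma^*$.
\end{proof}

The next proposition shows that Theorem \ref{uniform} contains Fact \ref{PW} (take $N=G$), its two-step variant, and the case of the CBP.

\begin{proposition}\label{three}
A $\Sigma$-analysable group $G$ is $\Sigma$-uniform in each of the following cases. In the first two, $N$ is an $\emptyset$-hyperdefinable normal subgroup such that $G/N$ is almost $\Sigma$-internal.
\begin{enumerate}
\item $N$ is rigid.
\item $N$ is almost $\Sigma$-internal.
\item $G$ has the CBP.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix a $\Sigma$-series. In the first two cases, intersect its terms with $N$ and put $G$ on top, so that $G_1=N$. Let $s$ be a principal generic over $C$ of a $C$-hyperdefinable subgroup of $G_1$. Put $c=\cb(s/C)$ and $q=\ell_1^\Lambda(s/c)$. We must show that $q\subseteq\Sigma^*$.

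In case (1) we have $c\in\bdd(\emptyset)$, and we are done. In case (2) the element $c$ is definable over a Morley sequence of elements of $N$, so $q\subseteq\bdd(s,c)\subseteq\Sigma^*$.

In case (3), use Lemma \ref{affine} to write $s=x'x^{-1}$, where $x'$ is an independent copy of $x$ over $C$ and $s\ind_C x$. There are a boundedly closed $F\supseteq C$ with $F\ind_C x$ and a tuple $y$ of elements of layers such that $\ell_1^\Lambda(x/C)\subseteq\bdd(F,y)$. By Remark \ref{amalg} we may assume that $F\ind_C x,x'$ and $x\equiv_F x'$. We may also take $y\ind_{F,x}x'$, and choose $y'$ so that $(x',y')$ is an independent copy of $(x,y)$ over $F$. Then
$$r':=\ell_1^\Lambda(x'/C)\subseteq\bdd(F,y').$$
View $y$ and $y'$ as elements of a product $U$ of layers, and put $z=y'y^{-1}\in\Sigma^*$. The group $G\times U$ has the CBP by Remark \ref{sections}, so Lemma \ref{translate} gives
$$d:=\cb(s,z/F,x,y)\in\Sigma^*.$$
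Since $s\ind_C F,x,y$, we have $c\in\bdd(d)$, whence $q\subseteq\bdd(s,d)$.

On the other hand, $q$ is almost $\Lambda$-internal over $C,x$, so $x'\ind_{r'}x,q$ by Fact \ref{levels}(2). As $q\subseteq\bdd(C,x,x')$, we get
$$q\subseteq\bdd(r',x)\subseteq\bdd(F,x,y,z).$$
But $s\ind_{d,z}F,x,y$. Therefore $q\subseteq\bdd(d,z)\subseteq\Sigma^*$.
\end{proof}

In the presence of rigidity we can say more.

\begin{corollary}\label{rigid}
Let $G$ be $\Sigma$-analysable, with a rigid $\emptyset$-hyperdefinable normal subgroup $N$ such that $G/N$ is almost $\Sigma$-internal. Let $g\in G$.
\begin{enumerate}
\item The coset $\stab(g/A)\,g$ is bounded over $A\cup\ell_1^\Sigma(A,g/\emptyset)$. In particular, if $\stab(g/A)$ is bounded, then $g\in\bdd(A,\Sigma^*)$.
\item Every $C$ as in Theorem \ref{uniform} equals $\bdd(A,Kg)$ for some $\bdd(\emptyset)$-hyperdefinable subgroup $K$.
\end{enumerate}
\end{corollary}
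\begin{proof}
Take $C$ as in Theorem \ref{uniform}, an independent copy $g'$ of $g$ over $C$, and $h=g'g^{-1}$. Since $gN\in C$, we have $\stab(g/C)\le N$. So this stabilizer is commensurable with a $\bdd(\emptyset)$-hyperdefinable group $K$. By Theorem \ref{uniform} and Lemma \ref{affine}, $h$ is generic in $K$ over $C,g$.

In particular $h\ind A,g$, so $h\in S(g/A)$. Hence $\stab(g/A)\,g=\stab(g/A)\,g'$ lies in $C$. Taking $C$ minimal gives (1).

Likewise $Kg=Kg'$ lies in $C$. Now $g'=hg$ is generic in this coset over $C$, and hence so is $g$. Thus $g\ind_{A,Kg}C$. As $C\subseteq\bdd(A,g)$, we obtain (2).
\end{proof}

\begin{corollary}\label{rigidcbp}
In the situation of Corollary \ref{rigid}, suppose that $N^n$ is rigid for all $n<\omega$. Then $G$ has the CBP.
\end{corollary}
\begin{proof}
The $n$-th powers of the terms of a $\Sigma$-series form a $\Sigma$-series for $G^n$. So Corollary \ref{rigid}(1) applies to $G^n$ and $N^n$, and gives condition (2) of Theorem \ref{cbp}.
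\end{proof}

In separably closed fields the CBP was proved for very thin types in \cite{PZ}, and the case of arbitrary types of finite $U$-rank is recorded as open in \cite{Ch}. We obtain it for the following groups, with no assumption of very thinness.

\begin{corollary}
Let $L$ be an $\aleph_1$-saturated separably closed field of characteristic $p>0$ and finite non-zero degree of imperfection, and name its elements. Let $V$ be a semiabelian variety over $L$, and $V^\sharp=\bigcap_n p^nV$, computed in the monster model. Then $V^\sharp$ has the CBP with respect to the types of $U$-rank $1$.
\end{corollary}
\begin{proof}
By \cite[Fact 3.3 and Proposition 3.4]{BBP}, the group $W^\sharp$ is rigid and of finite $U$-rank for every semiabelian variety $W$ over $L$. So $V^\sharp$ is analysable in types of $U$-rank $1$, and $(V^\sharp)^n=(V^n)^\sharp$ is rigid for all $n$. Apply Corollary \ref{rigidcbp}.
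\end{proof}

Kowalski and Pillay \cite{KP} showed that, in a stable theory with the CBP, the canonical parameter of a connected subgroup is almost $\Sigma$-internal. This consequence of the CBP by itself yields the conclusion of Fact \ref{PW} one level higher.

\begin{corollary}\label{two}
Suppose $G$ has a $\Sigma$-series such that $\cb(s/D)\in\Sigma^*$ whenever $s$ is a principal generic over $D$ of a $D$-hyperdefinable subgroup of $G_1$. Let $g\in G$, $B=\ell_1^\Sigma(g/A)$ and $C=\ell_1^\Sigma(g/B)$. Then $\tp(g/C)$ is affine.
\end{corollary}
\begin{proof}
Each $c$ occurring in the definition of $\MM(C)$ lies in $\bdd(A,g)\cap\Sigma^*\subseteq B$. So $\MM(C)$ is almost $\Sigma$-internal over $B$, and $g\ind_C\MM(C)$ by Fact \ref{levels}(2). Apply Theorem \ref{main}.
\end{proof}

\section{Examples}

The first example is a three-step version of the structure in \cite{HPP}; see also \cite{LP} for the failure of the CBP in rings.

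\begin{example}\label{ring}
Let $K$ be a large saturated algebraically closed field of characteristic $0$. Consider the ring $R=K[\epsilon]/(\epsilon^3)$ with a constant for $\epsilon$; it has finite Morley rank. We view $K$ as the residue field and put $\Sigma=\{K\}$. For $x\in\epsilon^iR$ let $\bar x$ be its image in $\epsilon^iR/\epsilon^{i+1}R\cong K$. We claim:
\begin{itemize}
\item[$(*)$] If $\bar x\notin\acl(F)$, then $x$ is generic in $x+\epsilon^{i+1}R$ over $F\cup K$. Consequently $\ell_1^\Sigma(x/F)=\acl(F,\bar x)$.
\end{itemize}
Indeed, we may assume that $F\subset R$ and, conjugating over $F$, that $\bar x$ is transcendental over the coefficients of the elements of $F$. Let $D_1,D_2$ be derivations of $K$ killing these coefficients, and let them act on $R$ coefficientwise. Then $\exp(\epsilon D_1+\epsilon^2D_2)$ is an automorphism fixing $F$, $\epsilon$ and the residue field. As $D_1\bar x$ and $D_2\bar x$ can be prescribed, these automorphisms move $x$ to any element of $x+\epsilon^{i+1}R$.

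(a) \emph{Theorem \ref{uniform} improves Fact \ref{PW} for rigid groups.} By $(*)$ the connected definable subgroups of $(R,+)$ are the ideals, so $R$ is rigid. Let $g$ be generic, and let $A$ consist of the coset $g+\epsilon^2R$. Then $\ell_1^\Sigma(g/A)=\acl(g)$, so Fact \ref{PW} only speaks of an algebraic type. But $\ell_1^\Sigma(A,g/\emptyset)=\acl(\bar g)\subseteq\acl(A)$, so Theorem \ref{uniform} applies with $C=\acl(A)$.

(b) \emph{The group $G=R\times\epsilon R$ is $\Sigma$-uniform.} Take $G_1=\epsilon R\times\epsilon^2R$, $G_2=\epsilon^2R\times\epsilon^2R$ and $G_3=0$. Let $s=(u,v)$ be a principal generic over $C$ of a subgroup of $G_1$, and $c=\cb(s/C)$. Note that $v\in\dcl(K)$. If $u\in\epsilon^2R$, then $s$ and $c$ are in $\Sigma^*$. Otherwise $\bar u$ is generic in a non-trivial connected subgroup of $K$, so $\bar u\notin C$. By $(*)$, the element $c$ is algebraic over $\cb(\bar u,v/C)\in\Sigma^*$, and $\ell_1^\Lambda(s/c)=\acl(c,\bar u,v)\subseteq\Sigma^*$.

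(c) \emph{This group satisfies none of the conditions of Proposition \ref{three}.} If $G/N$ is almost $\Sigma$-internal, then $(*)$ shows that $N\ge G_1$. So $N$ is not almost $\Sigma$-internal, as it contains $\epsilon R\times0$, and not rigid, as it contains $G_2\cong K^2$. For generic $x\in R$ the type of $(x,\epsilon x^2)$ has stabilizer $\epsilon^2R\times0$. The corresponding coset is interdefinable with $x+\epsilon^2R$, which is not in $\Sigma^*$. By Theorem \ref{cbp} neither $G$ nor $R$ has the CBP. In particular, rigidity of $N$ alone does not suffice in Corollary \ref{rigidcbp}.

(d) \emph{The conclusion of Fact \ref{PW} fails for $R\times R$.} Let $g=(x,x^2)$ with $x$ generic, so that $B=\ell_1^\Sigma(g/\emptyset)=\acl(\bar x)$. If $g'$ is an independent copy of $g$ over $B$, then $g'-g=(a,2ax+a^2)$ with $a$ generic in $\epsilon R$. This pair determines $x+\epsilon^2R$, which is not in $B$. So $\tp(g/B)$ is not affine, by Lemma \ref{affine}.
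\end{example}

The second example shows that in Theorem \ref{main} one cannot replace $\ell_1^\Lambda(s/c)$ by $c$, even if $G$ is rigid.

\begin{example}
Let $K$ be a large saturated algebraically closed field of characteristic $2$. Let $W=K^2$ carry the Witt addition
$$(x_0,x_1)+(y_0,y_1)=(x_0+y_0,\,x_1+y_1+x_0y_0),$$
and put $G=W\times\mathbb Z/4\mathbb Z$. Our structure consists of the field $K$, the group $G$ with the series $G>W>2W>0$, the coordinate isomorphisms $W/2W\cong K$ and $2W\cong K$, and a predicate for $X=\{((x,0),1):x\in K\}$. The connected definable subgroups are $0$, $2W$ and $W$, so $G$ is rigid and every $c$ is algebraic. For $a\in K$ the map
$$((x_0,x_1),k)\mapsto\big((x_0,x_1+ax_0)+k\cdot(a,0),\,k\big)$$
is an automorphism which is trivial on the layers and sends $((x,0),1)$ to $((x+a,0),1)$. So any $g\in X$ is non-algebraic and independent from the layers. However, $X$ has rank $1$ and meets each coset of $2W$ at most once, so the type of $g$ over $\acl(\emptyset)$ is not affine.
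\end{example}

\section{Final remarks}

The final section of \cite{PW} asks for a comparison between assuming rigidity of the ambient group and passing through the CBP. By Theorem \ref{cbp}, the Socle Lemma for all powers of a group is the same as the CBP for that group. Rigidity of all powers implies the CBP, whereas by Example \ref{ring}(c) rigidity of the group alone does not. Corollary \ref{rigidcbp} is an analogue for groups of the question in \cite[Section 2]{PW}, whether rigidity of all Galois groups implies the CBP in a simple theory. We have not answered that question itself. Nor do we claim to subsume Hrushovski's original lemma, which is restricted to finite rank but needs rigidity only for the socle.

Finally, the hypothesis of Corollary \ref{two} is a consequence of uniformity, and it is natural to ask whether the loss of one level there is necessary.

\begin{question}
Under the hypothesis of Corollary \ref{two}, must $\tp(g/\ell_1^\Sigma(g/A))$ be affine?
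\end{question}

\end{document}
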